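# Monte Carlo pricing of the American basket put: Fast convergence in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the American put on a basket of $d$ Black–Scholes assets, with finite maturity and exercise in continuous time. We construct an unbiased estimator of its price that has finite variance and needs a finite expected number of simulation steps. If the assets share a market factor, both bounds are independent of $d$. Accuracy $\varepsilon$ thus requires $O(\varepsilon^{-2})$ steps, as for a European option. The proof rests on regularity estimates for the exercise boundary that are uniform in the dimension.

## 1. Introduction

Simulation prices a European option to accuracy $\varepsilon$ with $O(\varepsilon^{-2})$ paths, however many assets are involved. Much of the theory of Monte Carlo methods for American options asks how much of this efficiency survives early exercise.

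The best known method is the regression algorithm of Longstaff and Schwartz [18], whose convergence was proved by Clément, Lamberton and Protter [10]. For a variant of it, Glasserman and Yu [14] found that $N$ paths of geometric Brownian motion support only about $\sqrt{\log N}$ basis functions. Stentoft [23] obtained a polynomial relation on bounded state spaces, and Gerhold [12] carried both results over to Lévy models. Later error bounds, such as Zanger's [24], are polynomial in the number of basis functions but exponential in the number of exercise dates.

Other methods meet similar obstacles. For continuous exercise, the bounds for quantization [1] and for the weighted stochastic mesh of Belomestny, Kaledin and Schoenmakers [3] are powers of $1/\varepsilon$ whose exponents grow with the dimension. The algorithm of Chen and Goldberg [9] is polynomial in the dimension but exponential in the inverse accuracy. Zhou, Wang, Blanchet and Glynn [25] gave an unbiased estimator for $m$ exercise dates under a margin condition, with variance and cost of order $10^{m^2}$.

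We show that for the basket put in the Black–Scholes model the European rate can be attained, with continuous exercise and uniformly in the dimension. No regularity of the exercise boundary is assumed.

Several ingredients are known. Errors in the exercise rule affect the price only to higher order, a fact exploited by Belomestny [2]. We use step sizes modeled on Muller's walk on spheres [20], splitting and Russian roulette as in particle transport [16], and the randomized form [19, 22] of multilevel Monte Carlo [13]. Our recursion over the accuracy is reminiscent of multilevel Picard methods [15]. In fixed dimension, quadratic growth at a free boundary belongs to Caffarelli's theory [6], and Laurence and Salsa [17] proved smoothness of multi-asset exercise boundaries. What we add is a dimension-free version of the quadratic law, and a recursion that turns it into a fast way of locating the boundary.

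Section 2 states the main result, and Section 3 proves the estimates for the boundary. Section 4 locates the boundary at coarse scales. Section 5 introduces a particle estimator for prices near the boundary, which Section 6 uses to pass to finer scales. The unbiased estimator is assembled in Section 7.

## 2. The basket put and fast convergence

We scale the strike and the maturity to one, and absorb the positive basket weights into the asset prices $e^{X^i_t}$. The basket is then $I(X_t)$, where $I(x)=\sum_{i=1}^d e^{x_i}$.

**Assumption A** (Black–Scholes dynamics). The interest rate $r$ is positive, and $X_t=x+\mu t+W_t$. Here $W$ is a Brownian motion with covariance matrix $\Sigma$, $\mu_i=r-\Sigma_{ii}/2$, and $\Sigma_{ii}\le\sigma_1^2$.

**Assumption B** (Market factor). We have $W=\beta B+W'$, where $B$ is a standard scalar Brownian motion independent of $W'$, and $\beta_i\ge\sigma_0>0$ for all $i$.

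Assumption B says that every long-only portfolio has volatility at least $\sigma_0$. Indeed, if $\pi$ minimizes $\pi^{\mathrm T}\Sigma\pi$ over probability vectors, we can take $\beta=\Sigma\pi/\sqrt{\pi^{\mathrm T}\Sigma\pi}$. So it holds for every nonsingular $\Sigma$. It holds uniformly in $d$ if volatilities and correlations have positive lower bounds.

With time $\theta$ left to maturity, the price is
$$V(\theta,x)=\sup_{\tau\le\theta}\mathbf E\big[e^{-r\tau}(1-I(X_\tau))^+\big].$$

One unit of *cost* allows us to draw an increment of $W$ or a uniform random number, to multiply a vector by $\Sigma$, or to perform $O(d)$ elementary real operations. It amounts to $O(d^2)$ arithmetic operations at most. The letters $c,C$ denote positive constants that depend only on $r,\sigma_0,\sigma_1$, unless further arguments are shown. **They never depend on $d$.**

**Theorem 1.** *Under Assumptions A and B there is an algorithm which, given $x\in\mathbb R^d$, returns a random variable $\hat V$ with*
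$$\mathbf E[\hat V]=V(1,x),\qquad \operatorname{Var}[\hat V]\le C(1+I(x))^2,$$
*at expected cost at most $C$. Averaging independent copies gives root mean square error $\varepsilon(1+I(x))$ at expected cost $C\varepsilon^{-2}$, for $0<\varepsilon\le1$.*

Table 1 compares this with earlier bounds, which apply to wider classes of problems. For continuous exercise, the number $m$ of dates must grow as $\varepsilon\to0$.

**Table 1.** *Upper bounds for the cost of accuracy $\varepsilon$*

| Method | Cost |
|---|---|
| Least squares [24], as evaluated in [3] | exponential in a power of $1/\varepsilon$ |
| Quantization [1], as evaluated in [3] | $O(\varepsilon^{-6d-6})$ |
| Weighted stochastic mesh [3] | $O(\varepsilon^{-2d-14})$, up to logarithms |
| Nested expansion [9] | $\exp(O(\varepsilon^{-2}))\,m^{O(1/\varepsilon)}$ |
| Unbiased nested estimator [25] | $10^{O(m^2)}\varepsilon^{-2}$ |
| Theorem 1 | $C\varepsilon^{-2}$ |

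We work with $G=V-1+I$. Since $e^{-rt}I(X_t)$ is a martingale,
$$1+G(\theta,x)=\sup_{\tau\le\theta}\mathbf E\big[e^{-r\tau}\max\{I(X_\tau),1\}\big].\tag{2.1}$$
The function $G$ is continuous, convex in $x$, and nondecreasing in $\theta$ and in each $x_i$. If $F(\theta,x)=\mathbf E[e^{-r\theta}(I(X_\theta)-1)^+]$ is the European call price, then
$$\max\{(I-1)^+,\;F-1+e^{-r\theta}\}\le G\le F\le I.\tag{2.2}$$

For $\theta>0$ we have $V>0$, so the exercise region is the convex set $\{G=0\}$ (cf. [4]). Let $\tau^*$ be the first $t<\theta$ with $G(\theta-t,X_t)=0$, and put $\tau^*=\theta$ if there is none. By the theory of optimal stopping [21],
$$Z_t=e^{-rt}\big(1+G(\theta-t,X_t)\big)$$
is a supermartingale, and it is a martingale up to $\tau^*$.

## 3. The exercise boundary: Estimates uniform in the dimension

### 3.1. Main result and first steps of the proof

Call $f:\mathbb R^d\to\mathbb R$ a *gauge* if it is convex, nondecreasing in each coordinate, and satisfies $f(x+s\beta)=f(x)+s$. Its subgradients $p$ are nonnegative, with $p\cdot\beta=1$. Hence
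$$|f(x)-f(y)|\le|x-y|_\infty/\sigma_0,\qquad 1\le p^{\mathrm T}\Sigma p\le C.\tag{3.1}$$

For $0<\theta\le2$ and $0\le g\le1$ we have
$$\{I\le c\}\subset\{G(\theta,\cdot)\le g\}\subset\{I\le2\}.$$
The second inclusion follows from (2.2). For the first, let $P$ be the price of the perpetual put on one asset with volatility $\sigma_1$. It is convex, and the basket has volatility at most $\sigma_1$. Thus $e^{-rt}P(I(X_t))$ is a supermartingale and $V\le P(I)$, while $P(I)=1-I$ for $I\le c$.

It follows that
$$U_g(\theta,x)=\min\{s:G(\theta,x-s\beta)\le g\},\qquad L(x)=\min\{s:I(x-s\beta)\le1\}$$
are gauges, with $|U_g-L|\le C$. We write $U=U_0$. This is the signed distance to the exercise boundary in the direction $\beta$, and it is nondecreasing in $\theta$. Put
$$\lg s=\log(e+1/s),\qquad \ell(\theta)=\sqrt{\theta/\lg\theta}.$$
The function $\ell$ increases, $c\theta\le\ell(\theta)\le\sqrt\theta$, and $\ell(\theta/2)\ge\ell(\theta)/2$.

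**Theorem 2.** *For each $\eta>0$ there is $c(\eta)>0$ with the following property. Suppose that $\theta\le1$ and $0<U(\theta,x)\le c(\eta)\ell(\theta)$. Let $p$ be a subgradient of $U(\theta,\cdot)$ at $x$, and put $a=p^{\mathrm T}\Sigma p$. Then*
$$\Big|G(\theta,x)-\frac ra\,U(\theta,x)^2\Big|\le\eta\,U(\theta,x)^2 .$$

We measure the curvature of a gauge by $J_f(x,h)=\mathbf E[f(x+W_h)]-f(x)$.

**Lemma 3.** *Let $f$ be a gauge with $|f-L|\le b$. Then $J_f(x,h)/\sqrt h$ is nonnegative and nondecreasing in $h$, and $J_f(x,h)\le2b+Ch$. If $b\le C$ and $h\le2$, then $J_f(x,h)\le C\sqrt h$ and*
$$\mathbf P\Big[\sup_{s\le h}|f(x+W_s)-f(x)|>z\Big]\le Ce^{-cz^2/h}.\tag{3.2}$$

*Proof.* The function $\lambda\mapsto\mathbf E[f(x+\lambda W_1)]-f(x)$ is convex, nonnegative and zero at the origin. This gives the monotonicity.

Next we show $J_L(x,h)\le Ch$. By translation along $\beta$ we may assume $I(x)=1$. Put $\pi_i=e^{x_i}$ and $Y=W_h-\beta\,(\pi\cdot W_h)/(\pi\cdot\beta)$. Then $\pi\cdot Y=0$, so $I(x+Y)\ge1$ by Jensen's inequality. Therefore
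$$J_L(x,h)=\mathbf E[L(x+Y)]\le\sigma_0^{-1}\mathbf E[\log I(x+Y)]\le\sigma_0^{-1}\log\mathbf E[I(x+Y)]\le Ch.$$
This yields $J_f\le2b+Ch$, and monotonicity yields $J_f\le C\sqrt h$.

The lower tail in (3.2) follows from $f(x+W_s)\ge f(x)+p\cdot W_s$. By (3.1) and Gaussian concentration, $\mathbf E[e^{\lambda(f(x+W_h)-f(x))}]\le e^{\lambda J_f+C\lambda^2h}$ for $\lambda>0$. Doob's inequality gives the upper tail. $\square$

The bound (3.2) remains valid with $W'_s$ in place of $W_s$, and also if the drift $\mu s$ is added.

**Lemma 4.** *Let $0<\theta\le2$.*

(a) *If $0<g\le\min\{1,r\theta/2\}$, then $U\le U_g+C\sqrt{g\lg g}$.*

(b) *We have $L\le U\le L+C\sqrt{\theta\lg\theta}$.*

(c) *If $0<h\le\theta/2$, then $U(\theta,x)-U(\theta-h,x)\le Ch\sqrt{(\lg h)/\theta}$. For $h\le\ell(\theta)^2$ the right-hand side is at most $Ch^{3/4}\ell(\theta)^{-1/2}\le C\sqrt h$.*

(d) *If $\theta\le1$ and $0<\rho\le\ell(\theta)$, then $G\le C\rho^2\exp\big((U^+)^2/\rho^2\big)$.*

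*Proof.* (a) With $h=g/r$, optional stopping and (2.2) give
$$G(\theta,x)\le\mathbf E[(Z_h-1)^+]\le\mathbf E[(G(\theta,X_h)-g)^+]\le\mathbf E[I(X_h);\,U_g(\theta,X_h)>0].$$
Suppose $U_g(\theta,x)\le-C_1\sqrt{g\lg g}$, so that $I(x)\le2$. For large $C_1$ the last expectation is at most $g/2$, by (3.2) and Cauchy–Schwarz. Translating along $\beta$, we obtain $U_{g/2}\le U_g+C_1\sqrt{g\lg g}$. Now sum over $g,g/2,g/4,\dots$.

(b) The lower bound follows from (2.2). Put $g=\theta\min\{1,r\}/2$. If $L(x)\le-C_1\sqrt{\theta\lg\theta}$ with $C_1$ large, then as before $G\le F\le\mathbf E[I(X_\theta);L(X_\theta)>0]\le g$. Now apply (a).

(c) Write $\theta-h=\alpha^2\theta$, so that $1-\alpha\le h/\theta$. By Brownian scaling,
$$1+G(\theta-h,x)=\sup_{\tau\le\theta}\mathbf E\Big[\max\Big\{\sum_ie^{x_i+\alpha W^i_\tau-\alpha^2\Sigma_{ii}\tau/2},\ e^{-r\alpha^2\tau}\Big\}\Big].$$
Compare this with (2.1) at $(\theta,x-s\beta)$, where $s>0$. The $i$th exponential there is no larger than the one here, unless $(1-\alpha)W^i_\tau>\sigma_0s$. By Cauchy–Schwarz,
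$$G(\theta,x-s\beta)\le G(\theta-h,x)+C\,I(x)\exp(-cs^2\theta/h^2).$$
We may assume $U(\theta-h,x)=0$. For $s=C_1h\sqrt{(\lg h)/\theta}$ with $C_1$ large, the right-hand side is then at most $g=h^2\min\{1,r\}$. So $U_g(\theta,x)\le s$, and (a) gives the first claim. For the second, write $h=t^2\ell(\theta)^2$ and use $\lg h\le C\lg\theta+2\log(1/t)$.

(d) Put $h=\rho^2$ and $s=U(\theta+h,x)$. By (c), $s\le U(\theta,x)+C\rho$. We have $G(\theta+h,x-s\beta)=0$. The supermartingale property of $Z$ and Jensen's inequality with respect to $W'$ give
$$\mathbf E\big[G(\theta,x+\mu h+(B_h-s)\beta)\big]\le e^{rh}-1.$$
On the event $\{B_h\ge s+Ch\}$ the integrand is at least $G(\theta,x)$. This event has probability at least $c\exp(-(U^+)^2/h)$. $\square$

By (d) and (3.2), there is a constant $c_0\in(0,1/2]$ such that, for $\theta\le1$,
$$\mathbf E\Big[\sup_{s\le c_0\rho^2}G(\theta-s,X_s)^2\Big]\le C\rho^4\qquad\text{if }U(\theta,x)\le6\rho\text{ and }\rho\le\ell(\theta).\tag{3.3}$$

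**Lemma 5.** *Let $\theta\le1$ and $0<u=U(\theta,x)\le\ell(\theta)$. Then*
$$\Phi_t=e^{-rt}\big(G(\theta-t,X_t+u\beta)-G(\theta-t,X_t)\big)$$
*is a nonnegative martingale up to $\tau^*$, with $\Phi_0\le Cu^2$. Moreover, $\mathbf P[\tau^*=\theta]+\mathbf E[\tau^*]\le Cu$.*

*Proof.* The shifted path does not reach the exercise region before $\tau^*$, so $\Phi$ is a difference of martingales. Lemma 4(d) bounds $\Phi_0$.

On $\{\tau^*=\theta\}$, Lemma 4(b) shows that $I(X_\theta)\ge1$, and hence $\Phi_\theta\ge cu\,I(X_\theta)$. Therefore
$$\mathbf P[\tau^*=\theta]\le\mathbf E[I(X_\theta);\tau^*=\theta]\le Cu.$$
Finally, $\mathbf E[Z_{\tau^*}]\ge1$ implies $\mathbf E[1-e^{-r\tau^*}]\le\mathbf E[I(X_\theta);\tau^*=\theta]$. $\square$

### 3.2. Flatness at small scales

A Brownian path started at distance $u$ from a half-space avoids it for one unit of time with probability of order $u$. By Lemma 3, a convex set that is curved at scale $u$ is curved at all larger scales. We show that this raises the probability by a power of $u$, which Lemma 5 forbids.

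**Lemma 6.** *Let $f=U(\theta,\cdot)$ and $0<u,\eta\le1$, and suppose $J_f(x,u^2)\ge\eta u$. Put $Y_s=u+f(x+W_s)-f(x)$. There is $\gamma=\gamma(\eta)\in(0,1)$ such that*
$$\mathbf P[Y_s>0\text{ for all }s\le1]\ge c(\eta)\,u^{1-\gamma}.$$

*Proof. Step 1: The gain at one scale.* Fix $M_1\ge1$. We claim that there are $M>2$ and $c_1\in(0,1)$, depending on $M_1$, with the following property. If $h=M_1^2\rho^2\le1$ and $J_f(y,h)\ge\rho$, then $\rho+f(y+W_s)-f(y)$ leaves $(0,M\rho)$ at the upper end with probability at least $(1+c_1)/M$.

The process equals $\rho+B_s+Q_s$, where $Q_s=f(y+W'_s)-f(y)$ is a continuous submartingale independent of $B$. Let $D$ be its compensator. We have $\mathbf E[D_h]\ge\rho$. Lemma 3 gives $\mathbf E[D_h-D_s\mid\mathcal F_s]\le C\sqrt h$, so
$$\mathbf E[D_h^2]=2\,\mathbf E\int_0^h(D_h-D_s)\,dD_s\le Ch.$$
By (3.2) and Cauchy–Schwarz, we can choose $R$ large and $\kappa$ small such that $\mathbf E[D_h;\Omega_1]\ge\rho/2$, where
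$$\Omega_1=\Big\{\sup_{s\le h}|Q_s|\le R\rho,\ \sup_{s\le\kappa\rho^2}|Q_s|\le\rho/4\Big\}.$$
Let $\Omega_2$ be the event that $-\rho/4\le B\le3R\rho$ on $[0,h]$ and $B\ge R\rho$ on $[\kappa\rho^2,h]$. Its probability $2c_1$ is positive and does not depend on $\rho$.

Take $M=2+4R$. On $\Omega_1\cap\Omega_2$ the exit time $T$ exceeds $h$. By independence, $\mathbf E[D_T]\ge c_1\rho$. Optional stopping proves the claim.

*Step 2: Iteration.* Put $u_k=M^ku$. Let $T_k$ be the exit time of $Y$ from $(0,u_k)$, and let $E_k=\{Y_{T_k}=u_k\}$. The process $Y$ is a continuous submartingale with $\langle Y\rangle_s\ge s$. Itô's formula for $Y^2$ gives $\mathbf E[T_k]\le u_k^2\,\mathbf P[E_k]$.

Let $h=M_1^2u_k^2$, and let $q$ be a subgradient at $x$ of the gauge $\bar f=\mathbf E[f(\cdot+W_h)]$. By (3.1),
$$\mathbf E[(q\cdot W_{T_k})^2]\le Cu_k^2\,\mathbf P[E_k].$$
Conditionally on $E_k$, we thus have $q\cdot W_{T_k}\ge-C_2u_k$ with probability at least $1/2$. The constant $C_2$ does not depend on $M_1$ or $M$. On this event, $y=x+W_{T_k}$ satisfies
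$$J_f(y,h)=\bar f(y)-f(y)\ge J_f(x,h)-C_2u_k-u_k\ge(\eta M_1-C_2-1)u_k.$$

Choose $M_1=(C_2+2)/\eta$. Then Step 1 applies on this event, as long as $M_1u_k\le1$. On the rest of $E_k$, the submartingale $Y$ reaches $u_{k+1}$ before $0$ with probability at least $1/M$. Hence
$$\mathbf P[E_{k+1}]\ge M^{-1}(1+c_1/2)\,\mathbf P[E_k].$$
Define $\gamma$ by $M^\gamma=1+c_1/2$. For the first $k$ with $M_1u_k>1$ we obtain $\mathbf P[E_k]\ge c(\eta)u^{1-\gamma}$. After $T_k$, a supporting hyperplane of $f$ shows that $Y$ stays positive for one more unit of time with probability at least $c(\eta)$. $\square$

**Proposition 7.** *For each $\eta>0$ there is $c(\eta)>0$ such that $J_{U(\theta,\cdot)}(x,h)\le\eta\sqrt h$ for all $\theta\le1$, all $x$, and all $h\le c(\eta)$.*

*Proof.* First let $\theta\le\theta_1$. By Lemma 4(b), Lemma 3 applies with $b=C\sqrt{\theta_1\lg\theta_1}$. It gives $J/\sqrt h\le C\sqrt b$ for $h\le b$. Choose $\theta_1=\theta_1(\eta)$ so that $C\sqrt b\le\eta$.

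Now let $\theta>\theta_1$, and suppose $J(x,u^2)\ge\eta u$ for some $u\le\ell(\theta_1)$. After a translation along $\beta$, we have $U(\theta,x)=u$. By Lemma 4(b) and (c),
$$U(\theta-s,X_s)\ge Y_s-C(\eta)s^{3/4},\qquad s<\theta.$$
By Lemma 5, the event $\{Y_s>C(\eta)s^{3/4}\text{ for all }s\le1\}$ therefore has probability at most $Cu$.

The derivative of $s^{3/4}$ is square integrable on $[0,1]$. So we can give $B$ the drift $C(\eta)s^{3/4}$ by a change of measure whose density has moments of all orders. Lemma 6 and Hölder's inequality yield
$$c(\eta)u^{1-\gamma}\le C(\eta)u^{1-\gamma/2}.$$
This bounds $u$ from below. $\square$

### 3.3. Proof of Theorem 2

Put $u=U(\theta,x)$, $\xi=\Sigma p/a$ and $Y_s=p\cdot W_s$. Then $p\cdot\xi=1$, $|\xi|_\infty\le C$, and $W^\perp=W-\xi Y$ is independent of $Y$. Fix $v\in(0,1]$ and a large $\lambda$. Let $h=\lambda^2u^2$, and start $X$ from $x_v=x+(v-1)u\xi$. The symbol $o(\cdot)$ refers to $u/\ell(\theta)\to0$ with $v,\lambda$ fixed. It is uniform in $d,\Sigma,\theta$ and $x$.

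*The boundary is nearly a hyperplane.* The function $\varphi(y)=U(\theta,x+y)-u-p\cdot y$ is convex and nonnegative, with $\varphi(0)=0$. Proposition 7 shows that $\mathbf E[\varphi(W_h)]$ and $\mathbf E[\varphi(2W_h)]$ are $o(u)$. By Jensen's inequality,
$$\varphi(-2u\xi)\,\mathbf P[Y_h\le-2u]\le\mathbf E[\varphi(\xi Y_h)]\le\mathbf E[\varphi(W_h)]=o(u).$$
Convexity now gives $\mathbf E[\varphi((v-1)u\xi+W_h)]=o(u)$. By Doob's inequality and Lemma 4(c),
$$\sup_{s\le h}\big|U(\theta-s,X_s)-vu-Y_s\big|=o(u)\quad\text{in probability}.\tag{3.4}$$
Since $\varphi\ge0$, we also have $U(\theta-s,X_s)\ge vu+Y_s-\zeta u$ on $[0,h]$, with a deterministic $\zeta=o(1)$.

*Reduction to one dimension.* Let $S_\zeta$ be the time at which $vu+Y$ hits $\zeta u$. Then $S_\zeta\wedge h\le\tau^*$, so
$$1+G(\theta,x_v)=\mathbf E[Z_{S_\zeta\wedge h}].$$
On $\{S_\zeta\le h\}$, the value of $G$ at time $S_\zeta$ is $o(u^2)$ in probability, by (3.4) and Lemma 4(d). By (3.3), the $L^2$ norm of $\sup_{s\le h}G(\theta-s,X_s)$ is at most $Ch$. Hence this value is $o(u^2)$ in mean as well. At a further error of $o(u^2)$ we may replace $S_\zeta$ by $S_0$, and obtain
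$$G(\theta,x_v)=\mathbf E[G(\theta-h,X_h);S_0>h]-r\,\mathbf E[S_0\wedge h]+o(u^2).$$
Wald's identity gives $a\,\mathbf E[S_0\wedge h]=\mathbf E[(vu+Y_h)^2;S_0>h]-v^2u^2$. Let $\phi$ be the density of $Y_h$, and define
$$\psi(z)=\mathbf E\big[G(\theta-h,\,x+(z-u)\xi+\mu h+W^\perp_h)\big]-\frac ra z^2,$$
$$H(y)=\int_0^\infty\psi(z)\big(\phi(z-y)-\phi(z+y)\big)\,dz.$$
Neither function depends on $v$. By the reflection principle,
$$G(\theta,x_v)-\frac ra v^2u^2=H(vu)+o(u^2).\tag{3.5}$$

*The remainder is small.* The $L^2$ bound above, with $v=1$, gives $\int\psi(z)^2\phi(z-u)\,dz\le Ch^2$. For $|y|\le u$ we have $\int\phi'''(z\pm y)^2/\phi(z-u)\,dz\le Ch^{-3}$. Thus $|H'''|\le Ch^{-1/2}$ on $[-u,u]$. As $H$ is odd,
$$|H(vu)-vH(u)|\le Cvu^2/\lambda.$$
On the other hand, $U(\theta,x_v)=vu+o(u)$ by (3.4). Lemma 4(d) and (3.5) then give $|H(vu)|\le Cv^2u^2+o(u^2)$. Hence
$$|H(u)|\le\big(Cv+C/\lambda+o(1)\big)u^2,$$
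with $C$ independent of $v$ and $\lambda$. Choose $v$ small and $\lambda$ large, and apply (3.5) at $x_1=x$. $\square$

## 4. Locating the boundary: The coarse scales

A *test with tolerance $\delta$* is a randomized procedure that takes $\theta\in(0,1]$ and $x$, and answers "continue" or "exercise". The answer "exercise" is *wrong* if $U(\theta,x)\ge\delta$, and "continue" is wrong if $U(\theta,x)\le-\delta$. We require that a wrong answer has probability at most $1/4$. The majority of $m$ independent runs is then wrong with probability at most $e^{-m/8}$.

Near maturity we use a known result on a single asset with volatility $\sigma$ and no dividends. If $e^{-b(\theta)}$ is the critical price of the put, then
$$\frac{b(\theta)^2}{\sigma^2\theta}=\log\frac{\sigma^2}{8\pi r^2\theta}+o(1),\qquad\theta\to0.\tag{4.1}$$
See Evans, Kuske and Keller [11] for the formula, and Chen and Chadam [7] or Chen, Chadam, Jiang and Zheng [8] for its proof.

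The convergence is uniform for $\sigma\in[\sigma_0,\sigma_1]$. Indeed, $b$ depends only on $t=\sigma^2\theta$ and $r/\sigma^2$, and it is monotone in $r/\sigma^2$ by (2.1). So the functions $b^2/t+\log t$ of $r/\sigma^2$ are monotone and have a continuous limit, which forces locally uniform convergence. Consequently,
$$b(\theta)=b_0(\theta,\sigma)+o(\ell(\theta)),\qquad b_0(\theta,\sigma)=\sigma\sqrt{\theta\log\frac{\sigma^2}{8\pi r^2\theta}}.\tag{4.2}$$

**Lemma 8.** *For each $\eta>0$ there is a test with tolerance $\eta\ell(\theta)$ whose cost never exceeds $C(\eta)$.*

*Proof. Small $\theta$.* Put $q_i=e^{x_i}/I(x)$ and $\sigma^2=q^{\mathrm T}\Sigma q$, so that $\sigma\in[\sigma_0,\sigma_1]$. Let $x^y$ be the point with coordinates $y+\log q_i$, and let $\bar G(\theta,y)$ be the function (2.1) for one asset with volatility $\sigma$. The two discounted underlyings are $e^yM_t$ and $e^y\bar M_t$, where
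$$M_t=\sum_iq_ie^{W^i_t-\Sigma_{ii}t/2},\qquad\bar M_t=e^{q\cdot W_t-\sigma^2t/2}.$$
Each equals $1+q\cdot W_t$ plus a remainder. By Minkowski's inequality, the supremum of the remainder over $[0,\theta]$ has $L^k$ norm at most $C(k)\theta$, for every $k$. Hence $|\log(M_t/\bar M_t)|\le\theta^{3/4}$ on $[0,\theta]$, except with probability $C\theta^6$. For $y\le0$, (2.1) gives
$$G(\theta,x^{y-\theta^{3/4}})\le\bar G(\theta,y)+C\theta^3,\qquad\bar G(\theta,y-\theta^{3/4})\le G(\theta,x^y)+C\theta^3.$$

Define $y^*\le0$ by $U(\theta,x^{y^*})=0$. Take $y=-b(\theta)$ in the first inequality and $y=y^*$ in the second, and apply Lemma 4(a) to both models. We find $|y^*+b(\theta)|\le C\theta^{3/4}=o(\ell(\theta))$.

The number $\log I(x)-y^*$ has the sign of $U(\theta,x)$, and its modulus is at least $\sigma_0|U(\theta,x)|$. By (4.2), the rule "continue if and only if $\log I(x)>-b_0(\theta,\sigma)$" is therefore never wrong for $\theta\le\theta_1(\eta)$.

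*Remaining $\theta$.* By Lemma 4(a) there is $g=g(\eta)>0$ such that $U\ge\eta\ell(\theta)$ implies $G>g$ for $\theta>\theta_1$. It suffices to estimate $V$ within $g/2$.

Restricting exercise to $m$ equidistant dates lowers (2.1) by at most $r/m$, because $e^{-rt}(I(X_t)-1)^+$ is a submartingale. Compute the Bermudan price by backward induction on a random tree [5] with $N$ branches per node. The put payoff lies in $[0,1]$, so each date adds at most $N^{-1/2}$ to the mean absolute error. Both $m$ and $N$ can be chosen in terms of $g$ and $r$. $\square$

## 5. A particle estimator near the boundary

### 5.1. The walker

By Theorem 2 we can fix $c_*\in(0,1/2]$ such that $G\ge cU^2$ whenever $0<U\le c_*\ell(\theta)$. Put $\rho_k=2^{-k}$, and let $k(\theta)$ be the least $k$ with $\rho_k\le c_*\ell(\theta)$.

Fix $n\ge2$, $K\ge1$, and a parameter $A$ exceeding a large constant. In this section we assume that, for each $j\le n$, there is a test with tolerance $\rho_j$ and cost at most $K\rho_j^{-7/2}$. When $j\le k(\theta)+3$ we use the test of Lemma 8 instead, at cost $C$. The constants below do not depend on $n$, $K$ or $A$.

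A *walker* follows a path of $X$ and alternates between inspections and steps.

An *inspection* at $(\theta,x)$ runs through $j=k(\theta),\dots,\max\{k(\theta),n\}$. For each $j$ it applies the test with tolerance $\rho_j$ at $x-2\rho_j\beta$ repeatedly and takes the majority. It ends at the first answer "continue", whose index we call $k$. If there is no such answer, the walker *stops*. Otherwise it makes a *step of index $k$* and duration $\rho_k^2/m$:

- If $k>k(\theta)$, the step is *inner*, and $m=A(1+n-k)$.
- If $k=k(\theta)$, the step is *outer*, and $m=A(1+n)$.

There is one exception. If $\theta\le\rho_n^2$, the step, which is then outer, is *final* and lasts until maturity.

The majority at index $j$ uses $\lceil m(1+|k-j|)\rceil$ runs, where $k$ and $m$ belong to the preceding step. For the first inspection we use $k=n$ and $m=A$.

A walker started at $(\theta_0,x_0)$ pays $re^{-rt}\,dt$ while it is running. It receives $e^{-r\theta_0}(I(X_{\theta_0})-1)^+$ if it reaches maturity. Let $R$ be its net reward.

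A *failure* is a wrong majority, or a fall of $U$ to $\rho_k/2$ during a non-final step of index $k$. Up to the first failure, the following facts hold.

1. A step begins with $U>\rho_k$, and an inner step begins with $U<6\rho_k$.
2. At a stop, $U<3\rho_{\max\{k(\theta),n\}}$. Hence $G\le C\rho_n^2$ by Lemma 4(d).
3. A non-final step uses at most half of the remaining time, so $k(\theta)$ grows by at most one. The next inspection uses only indices $j\le k+3$. The step and this inspection cost at most $CKm\rho_k^{-7/2}$ if the step is inner, and at most $Cm$ if it is outer.
4. A step and the next inspection produce a failure with conditional probability at most $Ce^{-cm}$.

For fact 4, Lemma 4(c) gives $U(\theta-s,X_s)\ge U(\theta,x)+p\cdot W_s-C\sqrt s$ during the step. The probabilities of wrong majorities form a geometric series.

### 5.2. Splitting and roulette

Give inner steps of index $k$ the weight $w_k$, and outer steps the weight $w_{\rm o}$. These are
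$$(\rho_n/\rho_k)^{17/4}\qquad\text{and}\qquad\rho_n^{17/4}/\theta_0,$$
rounded down to powers of two. We shall always have $\theta_0\ge\rho_n^2/8$. Inner steps have $\rho_k^2\le\theta_0$. Thus all weights are at most one, and $w_{\rm o}$ is the smallest.

Start with one walker of weight one. Suppose a particle of weight $w$ is about to make a step of weight $w'$. If $w\ge w'$, replace it by $w/w'$ copies of weight $w'$, which move independently. If $w<w'$, keep it with probability $w/w'$ and give it weight $w'$; otherwise discard it. Let $\hat G$ be the sum of all payments and receipts, each multiplied by the current weight of the particle.

Both operations preserve expected weight. By induction on $i$, the expected weighted sum of any function of the particles' histories at their $i$th step equals the expectation of that function for a single walker. We call this the *many-to-one identity*. In particular,
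$$\mathbf E[\hat G]=\mathbf E[R].\tag{5.1}$$

We also allow the system to start from a walker that is partway through a step. It is split at once to the weight of that step, and the copies complete the step independently. Then (5.1) holds for the remaining reward.

For the analysis we use an *ideal* version of the system. In it, wrong majorities are corrected. A particle whose $U$ falls to $\rho_k/2$ in a non-final step is terminated at that moment and receives the exact discounted value of $G$. The two versions agree up to the first failure, and facts 1–4 hold throughout the ideal one.

**Proposition 9.** *Let $\rho_n^2/8\le\theta_0\le1$, $b\ge1$ and $U(\theta_0,x_0)\le b\rho_n\le1$. Start the system either with an inspection, or partway through a step before any failure. If that step is inner of index $k$, assume $U(\theta_0,x_0)\le6\rho_k$. Then the ideal system satisfies*
$$\mathbf E\big[(\hat G-G(\theta_0,x_0))^2\big]\le CA\rho_n^4,\qquad\mathbf E[\mathrm{cost}]\le CKA^2b\,\rho_n^{-7/2}.$$
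*If it starts with an inspection, the probability of a failure is at most $Cbe^{-cA}$.*

*Proof. Number of steps.* For a single ideal walker, let $\nu_k$ be the expected number of inner steps of index $k$, and let $\nu_{\rm o}$ be that of outer steps. We claim
$$\nu_k\le CA(1+n-k)\min\Big\{1,\frac{b\rho_n}{\rho_k}\Big\},\qquad\nu_{\rm o}\le CAn^3\min\Big\{1,\frac{b\rho_n}{\theta_0}\Big\}.\tag{5.2}$$

From the start of an inner step of index $k$, the path reaches the exercise region within time $\rho_k^2$ with probability at least $c$. This follows from (3.2) for $W'$, the independence of $B$, and the monotonicity of $U$ in $\theta$. After that, the ideal walker makes no more inner steps. At most $m+2$ inner steps of index $k$ start in a period of length $\rho_k^2$. By the strong Markov property, $\nu_k$ is at most $Cm$ times the probability that such a step occurs.

A complete non-final outer step lasts at least $c\theta/(An^2)$, and it requires $\theta>\rho_n^2$. So there are at most $CAn^3$ outer steps. This proves (5.2) with the minima replaced by one, for any starting point.

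It remains to bound the probabilities that the two kinds of steps occur. Put $u=U(\theta_0,x_0)$. The bounds are trivial if the walker starts in a final step, since then $\theta_0\le\rho_n^2$. They are also trivial if $u>\ell(\theta_0)$. The same holds for the kind of step in which the walker starts, since then $u>\rho_k/2$.

Otherwise we use Lemma 5. At the start of a step of index $k$, the convex function $s\mapsto G(\theta,X+s\beta)$ has slope at least $c\rho_k$, by fact 1 and the choice of $c_*$. Thus $\Phi\ge cu\rho_k$ there. By the maximal inequality, an inner step of index $k$ occurs with probability at most $Cu/\rho_k$. In the same way, an outer step starts before time $\theta_0/2$ with probability at most $Cu/\ell(\theta_0)\le Cu/\theta_0$. A later one requires $\tau^*\ge\theta_0/2$, which has probability at most $Cu/\theta_0$. This proves (5.2).

*Cost and failures.* By the many-to-one identity, the expected numbers of steps in the whole system are
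$$\nu_k/w_k\le CA(1+n-k)\,b\,2^{13(n-k)/4},\qquad\nu_{\rm o}/w_{\rm o}\le CAn^3b\,2^{13n/4}.$$
Multiply by the bounds in facts 3 and 4, and sum over $k$. Since $13/4<7/2$ and $A$ is large, we obtain the asserted cost and failure probability. The first inspection adds at most $CKA\rho_n^{-7/2}$ and $Ce^{-cA}$, respectively.

*Error.* Consider the reward accumulated so far, plus the weighted and discounted values of $G$ at all living particles. This quantity starts at $G(\theta_0,x_0)$ and ends at $\hat G$. Splitting leaves it unchanged. Its other increments are as follows.

- An inner step adds $w_k$ times an increment of the martingale $Z$. By (3.3), these increments have total variance at most $C\sum_k\nu_kw_k\rho_k^4$.
- Roulette occurs only before inner steps. It adds a centered term of variance at most $Cww_k\rho_k^4$. The total is again at most $C\sum_k\nu_kw_k\rho_k^4$.
- Non-final outer steps add martingale increments of total variance at most $w_{\rm o}\operatorname{Var}[Z_{\tau^*}]$. This is at most $Cw_{\rm o}\theta_0$, because $Z_{\tau^*}=e^{-r\tau^*}\max\{I(X_{\tau^*}),1\}$ and $I(x_0)\le C$.
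- Final steps add centered terms of total variance at most $Cw_{\rm o}\theta_0$. By (2.2), they also cause a loss of at most $r\rho_n^2$ per unit of weight.
- A stop causes a loss of at most $C\rho_n^2$ per unit of weight, by fact 2.

Since $17/4>4$, (5.2) bounds the total variance by $CA\rho_n^4$. The total weight of the particles that finish, other than by roulette, has mean one and variance at most $\sum_k\nu_kw_k\le CA$. So the sum of the losses also has second moment at most $CA\rho_n^4$. $\square$

## 6. Locating the boundary: The fine scales

Proposition 9 turns tests with tolerance $\rho_n$ into prices with error of order $\rho_n^2$. By Theorem 2, two such prices at a distance $u\gg\rho_n$ from the boundary determine its position to within about $\rho_n^2/u$, which is much smaller than $\rho_n$.

**Theorem 10.** *There is a constant $K$ such that, for every $j\ge0$, there is a test with tolerance $\delta=2^{-j}$ whose cost never exceeds $K\delta^{-7/2}$.*

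*Proof.* Let $\Lambda$ be a large power of four, and put $u=\Lambda^3\delta$. Let $c_\Lambda\le1$ be the constant of Theorem 2 for $\eta=\Lambda^{-4}$. If $3u>c_\Lambda\ell(\theta)$, use Lemma 8 with $\eta=c_\Lambda/(3\Lambda^3)$. Let $K\ge1$ be the resulting bound for the cost.

Otherwise we use induction on $j$. Define $n<j$ by $\rho_n=\Lambda\delta$. Apply the test with tolerance $\rho_n$ at the two points $x\pm2\rho_n\beta$, taking the majority of 100 runs. If the answer at the lower point is "continue", or the answer at the upper point is "exercise", return that answer. In the remaining case $|U(\theta,x)|<3\rho_n$, unless a majority was wrong.

Put $G_i=G(\theta,x+iu\beta)$ for $i=1,2$, and write $U=U(\theta,x)$. The subgradients of a gauge do not change along $\beta$. Theorem 2 therefore applies at both points with the same $a$, and gives
$$4G_1-G_2=\frac ra\,(4uU+3U^2)+O(u\delta/\Lambda).$$
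If $|U|\ge\delta$ and $\Lambda$ is large, then $4G_1-G_2$ has the sign of $U$ and modulus at least $cu\delta$.

Estimate $G_1$ and $G_2$ by the particle system with $A=\Lambda^{1/2}$. Answer "continue" if and only if $4\hat G_1>\hat G_2$. Break off with an arbitrary answer when the total cost reaches $K\delta^{-7/2}$.

Proposition 9 applies with $b=3\Lambda^2$. It gives the following bounds:

- The ideal root mean square errors are at most $C\Lambda^{1/4}\rho_n^2=C\Lambda^{-3/4}u\delta$.
- The ideal expected cost, including the preliminary tests, is at most $CK\Lambda^3\rho_n^{-7/2}=C\Lambda^{-1/2}K\delta^{-7/2}$.
- A failure has probability at most $C\Lambda^2e^{-c\sqrt\Lambda}$.

The constants here depend neither on $\Lambda$ nor on $K$. By the inequalities of Chebyshev and Markov, a sufficiently large fixed $\Lambda$ makes the probability of a wrong answer at most $1/4$. $\square$

## 7. Removing the bias: Proof of Theorem 1

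From now on all walkers use the tests of Theorem 10. For $n\ge3$, *walker $n$* has parameters $n$ and $A=A_0n$, where $A_0$ is a large constant. It starts at $(1,x)$, and its reward is $R_n$.

With or without failures, walker $n$ makes at most $N_n=CA_0n^34^n$ steps. By fact 4, it has a failure with probability at most $CN_ne^{-cA_0n}$. By optional stopping, fact 2 and (2.2), the expected reward of the ideal walker is $G(1,x)+O(\rho_n^2)$. Both rewards have $L^2$ norm at most $C(1+I(x))$. Hence
$$\mathbf E[R_n]\to G(1,x),\qquad n\to\infty.\tag{7.1}$$

*The differences.* Run walkers $n$ and $n+1$ on the same path, with independent tests, up to the first time $S$ at which one of them stops. If both stop at that time, or if neither ever stops, their rewards coincide and we put $\Delta_n=0$.

Otherwise, start the particle system from the current state of the survivor, and put $\Delta_n=\pm e^{-rS}\hat G$. The sign is positive if walker $n+1$ survives. By (5.1), which does not require the tests to be correct,
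$$\mathbf E[\Delta_n]=\mathbf E[R_{n+1}]-\mathbf E[R_n].\tag{7.2}$$
We claim that
$$\mathbf E[\Delta_n^2]\le C(1+I(x))^2\,n\,2^{-4n},\qquad\mathbf E[\text{cost of }\Delta_n]\le Cn^22^{7n/2}.\tag{7.3}$$

*Runs without failure.* By (5.2), with the minima replaced by one, the two ideal walkers have expected cost at most $CA_0^2n^22^{7n/2}$. If no failure has occurred by time $S$, then
$$U(1-S,X_S)<3\rho_n,\qquad G(1-S,X_S)\le C\rho_n^2,\qquad1-S\ge\rho_n^2/8.$$
Proposition 9 applies to the survivor with $b=6$. So the contributions of runs without failure satisfy (7.3).

*Runs with a failure.* All weights are at least $c2^{-5n}$. By the many-to-one identity, the probability of a failure anywhere in the computation is at most
$$C2^{5n}N_{n+1}e^{-cA_0n}.\tag{7.4}$$
It remains to find crude moment bounds that hold regardless of failures.

Let $\mathcal W_i$ be the total weight of the particles making their $i$th step. Given the past, $\mathcal W_{i+1}$ is a sum of independent variables in $[0,1]$, with mean at most $\mathcal W_i$. Therefore
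$$\mathbf E[e^{t\mathcal W_{i+1}}]\le\mathbf E[e^{(t+t^2)\mathcal W_i}],\qquad0\le t\le1.$$
Iterating from $t=1/(4N_{n+1})$ gives $\mathbf E[e^{\mathcal W_i/(4N_{n+1})}]\le e$. Thus each moment of $\mathcal W=\sum_i\mathcal W_i$ is bounded by a power of $N_{n+1}$.

The system makes at most $C2^{5n}\mathcal W$ steps. Each step, with its inspection, costs at most $CA_0n^32^{7n/2}$. Moreover, Hölder's inequality gives
$$|\hat G|\le r\mathcal W+\mathcal W^{7/8}\Big(\sum w\,I(X_1)^8\Big)^{1/8},$$
where the sum runs over the particles that reach maturity. That sum has mean at most $CI(x)^8$, by the many-to-one identity.

It follows that the fourth moment of $\Delta_n/(1+I(x))$ and the second moment of its cost are at most $C(A_0)2^{Cn}$. The exponent does not depend on $A_0$. For large $A_0$, (7.4) and Cauchy–Schwarz complete the proof of (7.3).

*The estimator.* Draw an independent level $N\ge3$, with $p_n=\mathbf P[N=n]$ proportional to $2^{-15n/4}$. As in [19, 22], return
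$$\hat V=1-I(x)+R_3+\Delta_N/p_N .$$
By (7.3), $\sum_n\mathbf E|\Delta_n|<\infty$. So (7.1) and (7.2) give
$$\mathbf E[\hat V]=1-I(x)+G(1,x)=V(1,x).$$
The second moment of $\hat V$ is at most $C(1+I(x))^2\sum_nn2^{-n/4}$, and its expected cost is at most $C\sum_nn^22^{-n/4}$. Both series converge. $\square$

## 8. Conclusion

Geometric Brownian motion is the least favorable model in the comparisons of Glasserman and Yu [14] and Gerhold [12]. Theorem 1 shows that, for the put, their slow rates are a feature of the regression method. Continuous exercise and an arbitrary number of assets are compatible with the ordinary Monte Carlo rate, and even with exact unbiasedness. The reason is that locating the boundary within $\delta$ costs $\delta^{-7/2}$, while the resulting correction to the price has second moment of order $\delta^4$, up to a logarithm.

The constants in our proof are very large, and we do not propose the algorithm for practical use in its present form. We have also used the structure of the basket put, namely a convex exercise region and a constant cost of waiting. Dividends, jumps and payoffs such as the max-call are not covered. It would be interesting to know whether Theorem 2, and with it the unbiased estimator, extends to exponential Lévy models with a Gaussian market factor.
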